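\documentclass[12pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathsf E}
\newcommand{\Pp}{\mathsf P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\diag}{\mathsf{diag}}
\newcommand{\av}[1]{\|#1\|_{\mathrm{av}}}
\numberwithin{equation}{section}

\begin{document}

\title[Heterogeneous effects under feedback]{Inference for Heterogeneous Effects under Feedback and Factors of Arbitrary Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
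We study panel regressions whose slopes vary over units and periods with a low-rank structure. The regressors may depend in an unknown way on the latent effects and on the past of the whole panel, so a lagged outcome and adaptive policies are allowed. The factors may have any strength. We give a polynomial-time estimator whose largest error over all unit-period effects has order $\sqrt{\log(NT)/\min(N,T)}$. This is the minimax rate even with one strong factor and no feedback. When the factors are detectable with a margin, a refined estimator has the first-order expansion of the infeasible regressions that know the loadings or the factors. The expansion yields normal inference outside a final block of periods. Some such exclusion is necessary: under feedback, the average effect in the last period cannot be estimated faster than $T^{-1/2}$, although earlier averages can be estimated at rate $N^{-1/2}$ with $N$ much larger than $T$.
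\end{abstract}

\maketitle

\textbf{Key words:} dynamic panel, predetermined regressors, weak factors, balancing weights, interactive effects, adaptive experiments

\section{Introduction}

We consider the panel regression
\begin{equation}\label{model}
y_{it}=\sum_{k=1}^d x_{it,k}\theta_{it,k}+u_{it},\qquad i\le N,\quad t\le T,
\end{equation}
in which each $N\times T$ slope matrix $\Theta_k=(\theta_{it,k})$ has low rank. One regressor may be a constant, and its coefficient is then an interactive fixed effect. We want to learn the individual effects $\theta_{it,k}$ and their averages over groups of units at a given date.

\citet{CHLZ18} proved asymptotic normality for these quantities. They assume strong factors, restricted strong convexity, and a factor model for the regressors with serially independent residuals. They name two cases that their theory does not reach: weak factors and lagged outcomes. Both matter in applications such as their study of the minimum wage. Employment is persistent, wages are legislated in response to the labor market, and the heterogeneity in an effect need not be large relative to the noise.

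This paper treats the two cases together. The regressors at date $t$ may depend on all latent parameters and on the past of all units, through a rule that is neither known nor estimated. We call this \emph{feedback}. The rule is restricted only by boundedness and an overlap condition. There are three results.

First, neither feedback nor weak factors change the rate at which the effects can be learned. Theorem \ref{t1} gives an estimator with
\[
\max_{i,t,k}|\widehat\theta_{it,k}-\theta_{it,k}|\le C\sqrt{\frac{\log(NT)}{\min(N,T)}}
\]
with high probability. It places no lower bound on any singular value and uses only an upper bound on the ranks. The rate is minimax optimal, including the logarithm.

Second, normal inference remains possible. Theorem \ref{t2} gives an oracle expansion for all units and all dates outside a final block. When $N\asymp T$, it suffices that the nonzero singular values be of larger order than $\sqrt N\log N$. Averages over large groups, including groups selected by the policy itself, have standard normal $t$-statistics with no stationarity or stability condition on the feedback. Individual effects have them under the usual stability condition for regressions on dependent data.

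Third, feedback has a real cost at the end of the sample. Theorem \ref{t3} shows that the average effect at date $T$ cannot be estimated faster than $T^{-1/2}$ when $N=o(T^2)$, even with one strong factor and Gaussian errors. When $N\asymp T$, it admits no uniformly normal $t$-statistic at the usual rate.

The method has two ingredients. We choose weights period by period, from the regressors alone, that behave in operator norm like the unknown inverse propensity weights. We then use them to estimate the loadings from the \emph{last} periods, in such a way that the estimation error is nearly orthogonal to any vector that was known earlier. Everything else is a singular value decomposition or a linear regression.

Entrywise inference for low-rank matrices has been developed by \citet{CFMY}, \citet{XY}, \citet{CHLZ23} and \citet{CKL}. These papers exclude feedback and require the signal to dominate the noise. The entrywise bounds of \citet{ACY} cover strong and very weak signals, but not the range in between. For a homogeneous slope, \citet{MW} allow predetermined regressors, and \citet{AWZ} allow factors of any strength while leaving heterogeneous slopes open. \citet{WPS} allow dynamics with low-rank slopes. They prove uniform consistency, and derive limit distributions for slopes that are constant within latent groups and regimes. \citet{Zhang} studies average effects on the treated under selection on lagged outcomes, with independent units.

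The closest work under general feedback is \citet{Dwivedi}, who allow policies that pool the observed data of all units. With finitely many unit types, their intervals for individual effects have width $T^{-1/4}$ up to logarithms. \citet{DLX} give inference for data collected by a specified bandit algorithm. To our knowledge, the optimal entrywise rate under unknown feedback was not known for factors of arbitrary strength, nor was an oracle expansion available under such feedback.

Several of our devices have precedents. Weights that balance in operator norm appear, without feedback, in \citet{WWMC} and \citet{AWZ}. Predictable debiasing weights appear in \citet{DMST}. Our greedy rule for the weights adapts the matrix potential argument of \citet{WX}. Using future observations to accommodate predetermined regressors goes back at least to \citet{AB}. We also borrow the representation of one unit by others \citep{ADH}, augmented weighting \citep{RRZ}, and the alternation of cross-sectional and time-series regressions \citep{CHLZ18}.

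Section 2 defines the estimators. Section 3 states the assumptions, the main results and the lower bounds. Section 4 applies them to dynamic panels and adaptive experiments. The appendix contains the proofs.

\section{The Model}

We write the slopes in \eqref{model} as
\[
\theta_{it,k}=\lambda_{ik}'D_kf_{tk},\qquad \Theta_k=\Lambda_kD_kF_k',
\]
where $\lambda_{ik},f_{tk}\in\mathbb R^{r_k}$ and $1\le r_k\le R$. The loadings and factors will be normalized to unit order. The matrix $D_k$ carries their strength and may be singular or zero. All these parameters are nonrandom; if they are random, we condition on them.

Split the units into two fixed halves. If $H$ is one half, $H^c$ is the other. For an integer $m\le T/3$, split the periods into
\[
S_0=\{1,\dots,m\},\quad S_1=\{m+1,\dots,T-m\},\quad S_2=\{T-m+1,\dots,T\},
\]
and put
\[
T_1=|S_1|,\qquad L=\log(NT),\qquad \rho^2=L\Big(\frac1N+\frac1m\Big).
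\]
Let $Y,X_k,U$ be the $N\times T$ matrices of $y_{it},x_{it,k},u_{it}$, and let $\odot$ be the entrywise product. Subscripts select submatrices: $\Theta_{k,H,S}$ has rows in $H$ and columns in $S$. We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_\infty$ for the largest absolute entry, and $\av v$ for the root mean square of the entries of $v$. The vector $(v_k)_k$ stacks $v_1,\dots,v_d$.

\subsection{The effect of feedback}

This subsection is informal. Take $d=1$ and $\theta_{it}=\lambda_if_t$, and estimate $f_t$ by regressing $y_{jt}$ on $x_{jt}\widetilde\lambda_j$, where $\widetilde\lambda_j$ is a preliminary estimate. The error contains a multiple of
\[
\frac1N\sum_j x_{jt}^2\lambda_j(\widetilde\lambda_j-\lambda_j).
\]
Each summand has order $T^{-1/2}$. Without feedback the summands average out, apart from a rescaling that cancels in $\lambda_if_t$. They do not average out if units are treated after a run of bad shocks, as in \citet{Ash}. Sample splitting does not help if $\widetilde\lambda_j$ uses any substantial part of the past. Using only later periods is not enough by itself either, because the shocks at date $t$ influence the later regressors. The weights defined next remove that influence.

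\subsection{Sequential balancing weights}

Fix a bound $K$. For $a=(a_1,\dots,a_N)$ with $a_i\in\mathbb R^d$, let $b_t(a)\in\mathbb R^{Nd^2}$ stack the entries of the matrices $a_ix_{it}'-I_d$, $i\le N$. Let $B=N(K^2+\sqrt d)^2$. On a block $S$ of consecutive periods, define recursively
\begin{equation}\label{weights}
\Psi_t=\exp\Big(\frac1B\sum_{s\in S,\,s<t}b_s(a_s)b_s(a_s)'\Big),\qquad
a_t\in\mathop{\rm argmin}_{\max_i\|a_i\|\le K}\ b_t(a)'\Psi_tb_t(a),
\end{equation}
taking the minimizer of least norm. Each step is a convex quadratic problem, and $a_t=(a_{it})_{i\le N}$ depends only on the regressors up to date $t$. Let $A_k=(a_{it,k})$ and define the imbalance matrices
\[
Q_{kl}=\big(a_{it,k}x_{it,l}-1\{k=l\}\big)_{i\le N,\,t\in S}.
\]

\subsection{Formal estimation algorithms}

Given $n$ observations $(y,x_1,\dots,x_d)$ and feature matrices $P_1,\dots,P_d$ with $n$ rows, \emph{ridge regression} means
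\begin{equation}\label{ridge}
\widehat v=\mathop{\rm argmin}_v\ \Big\|y-\sum_kx_k\odot P_kv_k\Big\|_{\rm av}^2+\rho^2\sum_k\|v_k\|^2 .
\end{equation}

\begin{algo}\label{a1} Estimation of all effects.

\emph{Step 1. Weights.} Compute \eqref{weights} on $S_0$ and, separately, on $S_2$.

\emph{Step 2. Pilot.} Let $\Theta^p_k$ be a best rank-$R$ approximation of $A_k\odot Y$ on $S_0$.

\emph{Step 3. Cross-sections.} For each half $H$ and each $t>m$, run \eqref{ridge} on the observations $(j,t)$, $j\in H$, with $P_k=\Theta^p_{k,H}/\sqrt m$. Set $\dot\Theta_{k,H,t}=P_k\widehat v_k$.

\emph{Step 4. Time series.} For each $i\in H^c$, run \eqref{ridge} on the observations $(i,s)$, $s\in S_1$, with $P_k=\dot\Theta_{k,H,S_1}'/\sqrt{|H|}$. Call the coefficients $\widehat w_{ik}$. For $t>m$ set
\begin{equation}\label{hat}
\widehat\theta_{it,k}=\widehat w_{ik}'\dot\Theta_{k,H,t}/\sqrt{|H|}.
\end{equation}

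\emph{Step 5. Forward estimate.} On $S_2$ form
\[
Y_k^*=\widehat\Theta_k+A_k\odot\Big(Y-\sum_lX_l\odot\widehat\Theta_l\Big).
\]
For each half $H$, let $G=\dot\Theta_{k,H,S_2}'/\sqrt{|H|}$ and $\Pi_k^H=G(I+G'G)^{-1}G'$. Define the $N\times m$ matrix $\widetilde\Theta_k$ by $\widetilde\Theta_{k,H^c}=Y^*_{k,H^c}\Pi_k^H$.

\emph{Step 6. First block.} For $t\le m$, run Step 3 with $\widetilde\Theta_k$ in place of $\Theta_k^p$, and define $\widehat\theta_{it,k}$ by \eqref{hat}.
\end{algo}

The second algorithm is for inference. It uses the ranks $r_k$.

\begin{algo}\label{a2} Refined estimation at dates $t\le T-m$.

\emph{Step 1. Forward loadings.} Let $\widehat V_k$ hold the leading $r_k$ right singular vectors of $\widetilde\Theta_k$. Let $\widetilde\lambda_{jk}'$ be the rows of $\widetilde\Lambda_k=\widetilde\Theta_k\widehat V_k/\sqrt m$.

\emph{Step 2. Factors.} For each $t\le T-m$, regress $y_{jt}$ on $\widetilde g_{jt}=(x_{jt,k}\widetilde\lambda_{jk})_k$ by least squares over all $j\le N$. Call the coefficient $(\widehat\phi_{tk})_k$, and set $\widehat\theta^{\,\rm cs}_{it,k}=\widetilde\lambda_{ik}'\widehat\phi_{tk}$.

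\emph{Step 3. Loadings.} Let $\widehat U_k^H$ hold the leading $r_k$ left singular vectors of $\Theta^p_{k,H}$. For $i\in H^c$, regress $y_{is}$ on $\widetilde h_{is}=(x_{is,k}\widehat\phi_{sk})_k$ over $s\in S_1$, with instruments
\[
\psi_{is}=\big(x_{is,k}\widehat U_k^{H\prime}\dot\Theta_{k,H,s}/\sqrt{|H|}\big)_k .
\]
Call the coefficient $(\widehat\lambda_{ik})_k$, and set $\widehat\theta^{\,\rm iv}_{it,k}=\widehat\lambda_{ik}'\widehat\phi_{tk}$.
\end{algo}

The regressors in Step 3 are nearly unbiased but use future data. The instruments may be biased but are known before $u_{is}$ is drawn. The proof uses both properties.

\subsection{Choosing the tuning parameters}

Algorithm \ref{a1} needs the upper bounds $K$ and $R$, and $m=\lfloor T/3\rfloor$ gives the optimal rate. In Algorithm \ref{a2}, taking $m=o(T)$ avoids a loss of precision from the discarded periods. The rank $r_k$ can be estimated by the number of singular values of $A_k\odot Y$ on $S_0$ that exceed $\rho\sqrt{LNm}$. By \eqref{pilot} and Weyl's inequality, this is consistent under the conditions of either corollary below.

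\section{Asymptotic Results}

\subsection{Estimating the slope matrices}

Let $\F_0\subset\F_1\subset\dots\subset\F_{T+1}$ be a filtration such that $x_{it}$ is $\F_t$-measurable and $u_{it}$ is $\F_{t+1}$-measurable. Thus $\F_t$ is the information available just before the errors of date $t$ are drawn. Throughout, $K\ge1$.

\begin{assumption}[Predetermined regressors]\label{A1}
$\|x_{it}\|\le K$. Given $\F_t$, the errors $u_{1t},\dots,u_{Nt}$ are independent, and $\E(e^{cu_{it}}\mid\F_t)\le e^{K^2c^2/2}$ for all real $c$.
\end{assumption}

The errors are therefore martingale differences. Their conditional variances $\sigma_{it}^2$ may depend on the whole past.

\begin{assumption}[Overlap]\label{A2}
There exist $\F_t$-measurable vectors $z_{it}\in\mathbb R^d$ with $\|z_{it}\|\le K$ such that, for all nonrandom $d\times d$ matrices $C_1,\dots,C_N$,
\[
\E\Big[\exp\sum_i\tr\{C_i'(z_{it}x_{it}'-I_d)\}\ \Big|\ \F_{t-1}\Big]\le\exp\Big(\frac{K^2}2\sum_i\|C_i\|_F^2\Big).
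\]
\end{assumption}

The $z_{it}$ are never observed or estimated. Suppose that, given $\F_{t-1}$, the $x_{it}$ are independent across $i$ and $\Sigma_{it}=\E(x_{it}x_{it}'\mid\F_{t-1})\succeq cI$. Then Hoeffding's lemma shows that $z_{it}=\Sigma_{it}^{-1}x_{it}$ works for a suitable $K$. Since $u_{i,t-1}$ is drawn after $\F_{t-1}$, it can supply the variation in a lagged outcome. Section 4 gives examples.

\begin{assumption}[Pervasive directions]\label{A3}
$\|\lambda_{ik}\|$, $\|f_{tk}\|$ and $\|D_k\|$ are at most $K$. For each half $H$ and each $S\in\{S_0,S_1,S_2\}$,
\[
\frac1{|H|}\sum_{i\in H}\lambda_{ik}\lambda_{ik}'\succeq K^{-1}I,\qquad \frac1{|S|}\sum_{t\in S}f_{tk}f_{tk}'\succeq K^{-1}I .
\]
\end{assumption}

This is an incoherence condition. It places no lower bound on $D_k$, so strong, weak and undetectable factors may coexist. It excludes a factor concentrated on a few cells. Without some such restriction, single entries cannot be estimated consistently \citep{Zhu}.

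In the nonasymptotic statements, $c$ and $C$ are positive constants that depend only on $(K,R,d)$. The first result says that the weights balance almost as well as the unknown $z_{it}$.

\begin{prop}\label{p1}
Under Assumptions \ref{A1} and \ref{A2}, on each of $S_0$ and $S_2$, we have $\max_{k,l}\|Q_{kl}\|\le C\sqrt{m+NL}$ with probability at least $1-(NT)^{-3}$.
\end{prop}

\begin{theorem}\label{t1}
Suppose Assumptions \ref{A1}--\ref{A3} hold and $\rho\le c$. With probability at least $1-C/(NT)$, Algorithm \ref{a1} satisfies
\[
\max_{i\le N,\ t\le T,\ k\le d}|\widehat\theta_{it,k}-\theta_{it,k}|\le C\rho .
\]
For $m=\lfloor T/3\rfloor$, we have $\rho\asymp\sqrt{\log(NT)/\min(N,T)}$.
\end{theorem}

The intervals $\widehat\theta_{it,k}\pm C\rho$ therefore cover all effects simultaneously, uniformly over factor strengths and feedback rules. The constant is conservative. The next subsection gives intervals with exact asymptotic coverage.

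\subsection{Asymptotic inferential theory}

Suppose now that every $D_k$ is invertible and the $r_k$ are known. Let $\kappa$ be the smallest singular value among $D_1,\dots,D_d$. The smallest nonzero singular value among the $\Theta_k$ then has order $\kappa\sqrt{NT}$. Define $g_{it}=(x_{it,k}\lambda_{ik})_k$ and $h_{it}=(x_{it,k}f_{tk})_k$, and let
\[
\eta_t=\Big(\sum_{j}g_{jt}g_{jt}'\Big)^{-1}\sum_{j}g_{jt}u_{jt},\qquad
\zeta_i=\Big(\sum_{s\in S_1}h_{is}h_{is}'\Big)^{-1}\sum_{s\in S_1}h_{is}u_{is},
\]
with blocks $\eta_{tk}$ and $\zeta_{ik}$. These are the least squares errors of an observer who knows all loadings and of one who knows all factors. Both observers use all the variation in the regressors.

\begin{theorem}\label{t2}
Suppose Assumptions \ref{A1}--\ref{A3} hold and $\rho\le c\kappa$.

(i) With probability at least $1-C/(NT)$,
\[
\max_{i\le N,\ t\le T-m,\ k\le d}\big|\widehat\theta^{\,\rm iv}_{it,k}-\theta_{it,k}-\lambda_{ik}'\eta_{tk}-f_{tk}'\zeta_{ik}\big|\le C\rho^2/\kappa .
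\]

(ii) Let $t\le T-m$ and let $\G$ be a nonempty $\F_t$-measurable set of units. With probability at least $1-C/(NT)$, for all $k$,
\[
\Big|\frac1{|\G|}\sum_{i\in\G}\big(\widehat\theta^{\,\rm cs}_{it,k}-\theta_{it,k}-\lambda_{ik}'\eta_{tk}\big)\Big|\le C\sqrt{\frac N{|\G|}}\ \frac{\rho^2}\kappa .
\]
\end{theorem}

For inference, fix a unit vector $\nu\in\mathbb R^d$ and let $\theta_{\G t}=|\G|^{-1}\sum_{i\in\G}\nu'\theta_{it}$. Define $\widehat\theta^{\,\rm cs}_{\G t}$ and $\widehat\theta^{\,\rm iv}_{\G t}$ in the same way. Put
\[
\ell=\Big(\frac{\nu_k}{|\G|}\sum_{i\in\G}\lambda_{ik}\Big)_k,\qquad p=(\nu_kf_{tk})_k,
\]
\[
\alpha_j=\ell'\Big(\sum_ig_{it}g_{it}'\Big)^{-1}g_{jt},\qquad
\beta_{is}=\frac1{|\G|}\,p'\Big(\sum_{s'\in S_1}h_{is'}h_{is'}'\Big)^{-1}h_{is}.
\]
The feasible weight $\widehat\alpha_j$ replaces $g$ by $\widetilde g$, and replaces $\lambda_{ik}$ in $\ell$ by $\widetilde\lambda_{ik}$ for the first estimator and by $\widehat\lambda_{ik}$ for the second. Also let
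\[
\widehat\beta_{is}=\frac1{|\G|}(\nu_k\widehat\phi_{tk})_k'\Big(\sum_{s'\in S_1}\psi_{is'}\widetilde h_{is'}'\Big)^{-1}\psi_{is}.
\]
With $\widehat u_{it}=y_{it}-x_{it}'\widehat\theta_{it}$, the Eicker--White variances are
\[
\widehat v_1=\sum_j\widehat\alpha_j^2\widehat u_{jt}^2,\qquad \widehat v_2=\sum_{i\in\G}\sum_{s\in S_1}\widehat\beta_{is}^2\widehat u_{is}^2 .
\]
The corollaries hold along any sequence of models satisfying Assumptions \ref{A1}--\ref{A3} with fixed $(K,R,d)$, $N,T\to\infty$ and $t\le T-m$.

\begin{cor}[Large groups]\label{c1}
Let $\G$ be $\F_t$-measurable. Suppose that $|\G|/N$, $\|\ell\|$ and $\min_j\sigma_{jt}^2$ exceed a positive constant with probability tending to one. If $\rho^2/\kappa=o(N^{-1/2})$, then $\widehat v_1$ has exact order $1/N$ and
\[
\widehat v_1^{-1/2}\big(\widehat\theta^{\,\rm cs}_{\G t}-\theta_{\G t}\big)\to^d\mathcal N(0,1).
\]
\end{cor}

The group may be the whole cross-section or the set of units treated at date $t$. Nothing is assumed about convergence of the design. With strong factors, the rate condition reads $L=o(\sqrt N)$ and $L\sqrt N=o(m)$. Up to logarithms, this allows the range $N=o(T^2)$ of \citet{CHLZ18}. With $N\asymp T\asymp m$, it reads $\kappa\sqrt{NT}\gg\sqrt N\log N$. This is within a logarithm of the level at which principal components become inconsistent \citep{Onatski}.

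For small groups the term $\zeta_i$ matters. Even with known factors, $\zeta_i$ can fail to be normal unless the design stabilizes \citep{LW}.

\begin{cor}[Individuals and arbitrary groups]\label{c2}
Let $\G$ be nonrandom, let $\omega^2=1/N+1/(T|\G|)$, and suppose $\rho^2/\kappa=o(\omega)$. Suppose there are nonrandom $\Omega_i$ and $v$, with $v/\omega^2$ bounded away from zero, such that
\begin{equation}\label{stable}
\begin{gathered}
\max_{i\in\G}\Big\|\frac1{T_1}\sum_{s\in S_1}h_{is}h_{is}'-\Omega_i\Big\|=o_P\big(\min\{1,\sqrt T\omega\}\big),\\
\frac1v\Big(\sum_j\alpha_j^2\sigma_{jt}^2+\sum_{i\in\G}\sum_{s\in S_1}\beta_{is}^2\sigma_{is}^2\Big)\to^P1 .
\end{gathered}
\end{equation}
Then $(\widehat v_1+\widehat v_2)/v\to^P1$ and $(\widehat v_1+\widehat v_2)^{-1/2}(\widehat\theta^{\,\rm iv}_{\G t}-\theta_{\G t})\to^d\mathcal N(0,1)$.
\end{cor}

\subsection{Lower bounds}

Let $\mathcal P$ be the class of models satisfying Assumptions \ref{A1}--\ref{A3} with $d=R=1$, $K=4$, $D_1=1$ and independent standard normal errors. Let $\bar\theta_T=N^{-1}\sum_i\theta_{iT}$.

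\begin{theorem}\label{t3}
(i) Suppose $L\le\min(N,T)$ and $\max(N,T)\ge16$. Every estimator satisfies
\[
\sup_{\mathcal P}\Pp\Big(\|\widehat\Theta-\Theta\|_\infty\ge\frac16\sqrt{L/\min(N,T)}\Big)\ge\frac12 .
\]
The same holds over the models in $\mathcal P$ with $x_{it}\equiv1$.

(ii) Suppose $N,T\to\infty$ and $N=o(T^2)$. Every estimator satisfies
\[
\liminf\ \sup_{\mathcal P}\Pp\Big(|\widehat\theta-\bar\theta_T|\ge\frac1{30\sqrt T}\Big)\ge\frac12 .
\]
Moreover, there are no statistics $(\widehat\theta,\widehat s)$ and constant $M$ such that, uniformly over $\mathcal P$, $\Pp(0<\widehat s\le M/\sqrt T)\to1$ and $(\widehat\theta-\bar\theta_T)/\widehat s\to^d\mathcal N(0,1)$.
\end{theorem}

Part (i) is a routine bound, and shows that Theorem \ref{t1} is sharp. Part (ii) is due to feedback. Selection on past shocks produces regression to the mean, and at date $T$ this cannot be told apart from a change in the factor. Applied to the first $t$ periods, it shows that the conclusion of Corollary \ref{c1} cannot be obtained without later data when $t\lesssim N=o(t^2)$.

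\begin{remark}\label{r1}
Our assumptions do not nest those of \citet{CHLZ18}, who allow unbounded regressors and factors and weak cross-sectional dependence in the errors. The constants $C$ and $1/c$ in Theorems \ref{t1} and \ref{t2} are polynomial in $K$, since the proofs only add, multiply and invert finitely many bounds. So $K$ may grow like a power of $L$, at the cost of a power of $L$. We do not determine the best rate at dates strictly between $T-m$ and $T$, and we do not study numerical performance.
\end{remark}

\section{Application to Dynamic Panels and Adaptive Experiments}

\subsection{Dynamic model}

Consider
\[
y_{it}=\theta_{it,1}+y_{i,t-1}\theta_{it,2}+q_{it}\theta_{it,3}+u_{it},
\]
where $q_{it}$ is a policy variable. This is the model that \citet{CHLZ18} examine by simulation only. Let $\F_t^-$ be generated by $\F_{t-1}$ and the outcomes of date $t-1$.

\begin{prop}\label{p2}
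Suppose Assumptions \ref{A1} and \ref{A3} hold. Given $\F_{t-1}$, let the $y_{i,t-1}$ be independent across $i$. Given $\F_t^-$, let the $q_{it}$ be independent across $i$. Suppose these conditional variances are bounded away from zero.

(i) Assumption \ref{A2} holds for a suitable constant $K$.

(ii) Suppose also that the errors are identically distributed and $q_{it}=\pi_{it}(y_{i,t-1},e_{it})$, where all $u_{it}$, $e_{it}$ and $y_{i0}$ are independent and generate the filtration. Let $\pi_{it}$ be $\gamma$-Lipschitz in its first argument, with $|\theta_{it,2}|+\gamma|\theta_{it,3}|\le\bar\gamma<1$. If $\|\ell\|$ and $\|p\|$ are bounded away from zero and $\rho^2/\kappa=o(\omega)$, then \eqref{stable} holds.
\end{prop}

In part (i), the policy for unit $i$ may respond to the latent effects and to the outcomes of every unit up to date $t-1$. Theorems \ref{t1} and \ref{t2} and Corollary \ref{c1} need nothing more about the policy. Assumption \ref{A1} requires bounded outcomes here. A stable autoregression with Gaussian errors is covered by Theorems \ref{t1} and \ref{t2} up to logarithms, by truncating the errors at a multiple of $\sqrt L$ and using Remark \ref{r1}.

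\subsection{Adaptive assignment and missing data}

Let $x_{it,k}$ indicate that unit $i$ receives treatment $k$ at date $t$, so that $\theta_{it,k}$ is a mean potential outcome. Suppose that, given $\F_t^-$, assignments are independent across units with probabilities $\pi_{it,k}$ bounded away from zero. Then $z_{it}=(x_{it,k}/\pi_{it,k})_k$ satisfies Assumption \ref{A2}, by Hoeffding's lemma. The probabilities may be unknown and confounded. The case $d=1$ is matrix completion with missingness that depends on past outcomes.

Under Assumption \ref{A3} and with $N\asymp T$, Theorem \ref{t1} improves the rate $T^{-1/4}$ of \citet{Dwivedi} to $\sqrt{\log T/T}$, without finitely many unit types. Their analysis also covers nonlinear factor models and vanishing exploration, which ours does not.

\appendix

\section{Proof of Proposition \ref{p1}}

Write $b_t=b_t(a_t)$, and note that $\|b_t\|^2\le B$. Hence $\exp(b_tb_t'/B)\preceq I+2b_tb_t'/B$. The Golden--Thompson inequality, $\tr\,e^{M+M'}\le\tr(e^Me^{M'})$ for symmetric $M$ and $M'$, gives
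\[
\tr\Psi_{t+1}\le\tr\Psi_t+\frac2Bb_t'\Psi_tb_t\le\tr\Psi_t+\frac2Bb_t(z_t)'\Psi_tb_t(z_t).
\]
The second inequality holds because $z_t=(z_{it})_{i\le N}$ is feasible in \eqref{weights}. The matrix $\Psi_t$ is $\F_{t-1}$-measurable. Assumption \ref{A2} implies $\E[b_t(z_t)b_t(z_t)'\mid\F_{t-1}]\preceq K^2I$. So $\E\tr\Psi_{t+1}\le(1+2K^2/B)\E\tr\Psi_t$.

After $m$ steps the expected trace is at most $Nd^2e^{2K^2m/B}$. By Markov's inequality, with probability at least $1-(NT)^{-3}$,
\[
\Big\|\sum_{t\in S}b_tb_t'\Big\|\le2K^2m+B\{\log(Nd^2)+3L\}\le C(m+NL).
\]
Each $Q_{kl}$ is a submatrix of the matrix with columns $b_t$. \qed

\section{Proof of Theorem \ref{t1}}

We write ``w.h.p.''\ for an event that fails with probability at most $C(NT)^{-3}$. This section and the next use $O(NT)$ such events. Each is obtained without conditioning on the others, and we argue on their intersection. In both sections $O(\cdot)$ denotes a bound in norm with a constant depending only on $(K,R,d)$. The lemmas are in Appendix \ref{tech}. We often use
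\[
\rho^2Nm=L(N+m),\qquad \rho^2\sqrt{Nm}\ge2L,\qquad \|\Theta_k\|_\infty\le K^3 .
\]

For a half $H$, let $\F_s^H$ be generated by $\F_s$ and $(u_{js})_{j\in H}$. Then $\F_s\subset\F_s^H\subset\F_{s+1}$. Given $\F_s^H$, the errors $u_{is}$, $i\in H^c$, still satisfy Assumption \ref{A1}.

\subsection{The pilot}

On $S_0$ we have $A_k\odot Y-\Theta_k=A_k\odot U+\sum_lQ_{kl}\odot\Theta_l$. Proposition \ref{p1} and Lemmas \ref{conc}(ii) and \ref{schur} bound this in norm by $C\rho\sqrt{Nm}$. Since $\Theta_k$ has rank at most $R$, truncation at most doubles the error:
\begin{equation}\label{pilot}
\|(A_k\odot Y)_{S_0}-\Theta_{k,S_0}\|+\|\Theta_k^p-\Theta_{k,S_0}\|\le C\rho\sqrt{Nm}.
\end{equation}

\subsection{Dates after the first block}

Fix $H$ and $t>m$. We apply Lemma \ref{lridge} to Step 3 with $P_k^0=\Theta_{k,H,S_0}/\sqrt m$. We have $\Theta_{k,H,t}=P_k^0v_k$ for
\[
v_k=\sqrt m\,F_{k,S_0}(F_{k,S_0}'F_{k,S_0})^{-1}f_{tk},
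\]
and $\|v_k\|\le C$ by Assumption \ref{A3}. Condition (a) of the lemma is \eqref{pilot}. Condition (b) follows from Lemma \ref{gram}, because each $P_k^0b_k$ lies in the column space of $\Lambda_{k,H}$. The regressor matrix is $\F_t$-measurable, has rank at most $dR$, and has norm $O(\sqrt N)$. So Lemma \ref{conc}(iii) gives condition (c). Therefore
\begin{equation}\label{col}
\av{\dot\Theta_{k,H,t}-\Theta_{k,H,t}}\le C\rho .
\end{equation}
The vector $\dot\Theta_{k,H,t}$ is $\F_t^H$-measurable and lies in the column space of $\Theta^p_{k,H}$, which has dimension at most $R$.

Now fix $i\in H^c$. For all $t\le T$,
\[
\theta_{it,k}=w_{ik}'\Theta_{k,H,t}/\sqrt{|H|},\qquad w_{ik}=\sqrt{|H|}\,\Lambda_{k,H}(\Lambda_{k,H}'\Lambda_{k,H})^{-1}\lambda_{ik},
\]
and $\|w_{ik}\|\le C$. We apply Lemma \ref{lridge} to Step 4 with $P_k^0=\Theta_{k,H,S_1}'/\sqrt{|H|}$. Condition (a) follows by summing the squares of \eqref{col}. Condition (b) follows from Lemma \ref{gram}. Condition (c) follows from Lemma \ref{conc}(iii) with the filtration $\F_s^H$.

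Hence $\|\widehat w_{ik}\|\le C$ and $\av{F_{k,S_1}\delta}\le C\rho$, where $\delta=D_k'\Lambda_{k,H}'(\widehat w_{ik}-w_{ik})/\sqrt{|H|}$. Assumption \ref{A3} gives $\|\delta\|\le C\rho$. At every date where \eqref{col} holds, we obtain
\begin{equation}\label{entry}
|\widehat\theta_{it,k}-\theta_{it,k}|\le\|\widehat w_{ik}\|\,\av{\dot\Theta_{k,H,t}-\Theta_{k,H,t}}+|f_{tk}'\delta|\le C\rho .
\end{equation}
This proves the theorem for $t>m$.

\subsection{The forward estimate}

The next proposition is the key step. It uses no condition on factor strength.

\begin{prop}\label{fwd}
Let $J=H^c$, $\Pi=\Pi_k^H$, $F=F_{k,S_2}$ and $\Delta_k=\widetilde\Theta_k-\Theta_{k,S_2}$.

(i) $\|D_kF'(I-\Pi)^{1/2}\|\le C\rho\sqrt m$ and $\|\Delta_k\|\le C\rho\sqrt{Nm}$.

(ii) For each $\F_{T-m+1}$-measurable $\xi\in\mathbb R^J$, w.h.p.
\[
\|\xi'\Delta_{k,J}+\xi'\Lambda_{k,J}D_kF'(I-\Pi)\|\le C\rho^2\sqrt{Nm}\,\|\xi\| .
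\]

(iii) For $t\le T-m$ and $\xi=(x_{jt,k}u_{jt})_{j\in J}$, w.h.p. $\|\xi'\Delta_{k,J}\|\le C\rho^2N\sqrt m$.
\end{prop}

\begin{proof}
On $S_2$ we have $Y_k^*=\Theta_k+E+W$, where
\[
E=A_k\odot U,\qquad W=-\sum_lQ_{kl}\odot(\widehat\Theta_l-\Theta_l).
\]
On $S_2$, the rows of $\widehat\Theta_l$ in either half have rank at most $R$, by \eqref{hat}. So $\widehat\Theta_l-\Theta_l$ has rank at most $3R$, and its entries are $O(\rho)$ by \eqref{entry}. Proposition \ref{p1} and Lemmas \ref{schur} and \ref{conc}(ii) give
\[
\|W\|\le C\rho^2\sqrt{Nm},\qquad\|E\|\le C\rho\sqrt{Nm}.
\]
By the definition of $\widetilde\Theta_k$,
\begin{equation}\label{dec}
\Delta_{k,J}=(E_J+W_J)\Pi-\Lambda_{k,J}D_kF'(I-\Pi).
\end{equation}

(i) With $G$ as in Step 5, $I-\Pi=(I+GG')^{-1}$, so $\|G'(I-\Pi)^{1/2}\|\le1$. By \eqref{col}, $\|G'-\Lambda_{k,H}D_kF'/\sqrt{|H|}\|\le C\rho\sqrt m$. The matrix $\Lambda_{k,H}/\sqrt{|H|}$ has a left inverse of bounded norm, and $\rho\sqrt m\ge1$. This gives the first bound. The second follows from \eqref{dec} and $0\preceq\Pi\preceq I$.

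(ii) We may take $\|\xi\|=1$. For $s\in S_2$ let $\varepsilon_s=\sum_{j\in J}\xi_ja_{js,k}u_{js}$. Its coefficients are $\F_s$-measurable, so $\varepsilon_s$ is centered and sub-Gaussian given $\F_s^H$, with variance proxy $K^4$. Row $s$ of $G$ is $\F_s^H$-measurable. Also $G$ has rank at most $R$ and norm $O(\sqrt m)$. Lemma \ref{conc}(iii) gives
\[
\|\xi'E_J\Pi\|^2\le\varepsilon'\Pi\varepsilon\le CL .
\]
Combine this with \eqref{dec}, the bound on $W$, and $\sqrt L\le\rho^2\sqrt{Nm}$.

(iii) This $\xi$ is $\F_{T-m+1}$-measurable. By Lemma \ref{conc}, $\|\xi\|\le C\sqrt N$ and $\|\xi'\Lambda_{k,J}\|\le C\sqrt{NL}\le C\rho N$. Apply (i) and (ii).
\end{proof}

\subsection{Dates in the first block}

Fix $t\le m$ and $H$. We apply Lemma \ref{lridge} to Step 6 with $P_k=\widetilde\Theta_{k,H}/\sqrt m$ and $P_k^0=\Theta_{k,H,S_2}/\sqrt m$. The vector $v_k$ and condition (b) are obtained as before, with $S_2$ in place of $S_0$. Condition (a) is Proposition \ref{fwd}(i).

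For condition (c), let $u=(u_{jt})_{j\in H}$. Given $b$, write $\X^0b=(g_{jt}'\beta)_{j\in H}$ for a vector $\beta$. Lemmas \ref{conc}(i) and \ref{gram} give
\[
|u'\X^0b|/|H|\le C\rho\|\beta\|\le C\rho\av{\X^0b}\le C\rho(\av{\X b}+\rho\|b\|).
\]
Proposition \ref{fwd}(iii) gives $|u'(\X-\X^0)b|/|H|\le C\rho^2\|b\|$. Thus (c) holds. So \eqref{col} and \eqref{entry} hold at date $t$. \qed

\section{Proof of Theorem \ref{t2}}

Let $\epsilon=\rho/\kappa\le c$. Since $\kappa\le K$, we have $\rho\le K\epsilon$. The remainder to be established is $O(\rho\epsilon)$.

\subsection{Behavior of the forward loadings}

Let $F=F_{k,S_2}$ and let $P_F$ project on its column space. The $r_k$th singular value of $\Theta_{k,S_2}$ is at least $\kappa\sqrt{Nm}/K$. Proposition \ref{fwd}(i) and Lemma \ref{sv} give $\|(I-P_F)\widehat V_k\|\le C\epsilon$. So $M_k=F'\widehat V_k/\sqrt m$ has singular values in $[c,C]$, and
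\[
\widetilde\Lambda_k=(\Lambda_kD_k+\Gamma_k)M_k,\qquad\Gamma_k=\Delta_k\widehat V_kM_k^{-1}/\sqrt m .
\]
Proposition \ref{fwd}(i) also gives $\|(I-\Pi)^{1/2}P_F\|\le C\epsilon$, for either $\Pi=\Pi_k^H$. Hence $\|(I-\Pi)^{1/2}\widehat V_k\|\le C\epsilon$, and
\[
\|D_kF'(I-\Pi)\widehat V_k\|\le C\rho\epsilon\sqrt m .
\]
Apply Proposition \ref{fwd} to both halves. For each $\F_{T-m+1}$-measurable $\xi\in\mathbb R^N$ and each $t\le T-m$, we get w.h.p.
\begin{equation}\label{Gam}
\|\Gamma_k\|\le C\rho\sqrt N,\qquad
\|\xi'\Gamma_k\|\le C\rho\epsilon\sqrt N\|\xi\|,\qquad
\|(x_{jt,k}u_{jt})_j'\,\Gamma_k\|\le C\rho^2N .
\end{equation}

The estimators and the weights $\widehat\alpha,\widehat\beta$ do not change if each $\widetilde\Lambda_k$ is multiplied on the right by an invertible matrix. We therefore replace $\widetilde\Lambda_k$ by $\Lambda_k+\Gamma_kD_k^{-1}$.

\subsection{Behavior of $\widehat\phi_t$}

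Fix $t\le T-m$ and let $\phi_{tk}=D_kf_{tk}$. Then
\[
y_{jt}=\widetilde g_{jt}'\phi_t+u_{jt}-o_{jt},\qquad o_{jt}=\sum_kx_{jt,k}(\Gamma_kf_{tk})_j .
\]
By the first bound in \eqref{Gam}, the root mean squares over $j$ of $\|\widetilde g_{jt}-g_{jt}\|$ and of $o_{jt}$ are $O(\epsilon)$ and $O(\rho)$. The following three averages are each $O(\rho\epsilon)$:
\[
\frac1N\sum_j(\widetilde g_{jt}-g_{jt})o_{jt},\qquad\frac1N\sum_jg_{jt}o_{jt},\qquad\frac1N\sum_j(\widetilde g_{jt}-g_{jt})u_{jt}.
\]
The first follows from Cauchy--Schwarz. For the second, use the second bound in \eqref{Gam}, with $\xi_j$ equal to $x_{jt,k}$ times a coordinate of $g_{jt}$. This $\xi$ is bounded and $\F_t$-measurable. For the third, use the last bound in \eqref{Gam} and $\|D_k^{-1}\|\le1/\kappa$.

Further, $N^{-1}\sum_j\widetilde g_{jt}\widetilde g_{jt}'=N^{-1}\sum_jg_{jt}g_{jt}'+O(\epsilon)$, and the matrix on the right is bounded below by Lemma \ref{gram}. Also $N^{-1}\sum_jg_{jt}u_{jt}=O(\rho)$ by Lemma \ref{conc}(i). Therefore
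\begin{equation}\label{phi}
\widehat\phi_t-\phi_t=\eta_t+O(\rho\epsilon),\qquad\eta_t=O(\rho).
\end{equation}

The vector of errors $(\widehat\theta^{\,\rm cs}_{it,k}-\theta_{it,k})_{i\le N}$ equals
\[
\Lambda_k(\widehat\phi_{tk}-\phi_{tk})+\Gamma_kD_k^{-1}(\widehat\phi_{tk}-\phi_{tk})+\Gamma_kf_{tk}.
\]
Average it over $\G$. Use \eqref{phi}, and \eqref{Gam} with $\xi$ the indicator of $\G$. This proves part (ii).

\subsection{Behavior of $\widehat\lambda_i$}

Fix $i\in H^c$ and let $J_k=\widehat U_k^{H\prime}\Lambda_{k,H}D_k/\sqrt{|H|}$. This matrix is $\F_{m+1}$-measurable. By \eqref{pilot} and Lemma \ref{sv}, $\|J_k^{-1}\|\le C/\kappa$. The estimator and $\widehat\beta$ do not change if block $k$ of the instrument is multiplied by $J_k^{-1}$. After this change, $\psi_{is}$ is still $\F_s^H$-measurable, and \eqref{col} gives $\psi_{is}=h_{is}+O(\epsilon)$ for all $s\in S_1$.

Put
\[
\widehat f_{sk}=D_k^{-1}\widehat\phi_{sk},\qquad\widehat h_{is}=(x_{is,k}\widehat f_{sk})_k,\qquad\chi_{ik}=D_k'(\widehat\lambda_{ik}-\lambda_{ik}).
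\]
By \eqref{phi}, $\widehat f_{sk}=f_{sk}+O(\epsilon)$. The estimating equation reads
\begin{equation}\label{iv}
\Big(\frac1{T_1}\sum_{s\in S_1}\psi_{is}\widehat h_{is}'\Big)\chi_i=\frac1{T_1}\sum_{s\in S_1}\psi_{is}\big\{u_{is}-g_{is}'(\widehat\phi_s-\phi_s)\big\}.
\end{equation}
The matrix on the left is $T_1^{-1}\sum_sh_{is}h_{is}'+O(\epsilon)$. We bound two terms on the right.

First consider $T_1^{-1}\sum_s(\psi_{is}-h_{is})u_{is}$. Replace $\psi_{is}-h_{is}$ by zero whenever it is undefined or its norm exceeds the bound $C\epsilon$ above. This keeps it $\F_s^H$-measurable and changes nothing on our event. Lemma \ref{conc}(i) then bounds the sum by $C\epsilon\sqrt{L/T_1}\le C\rho\epsilon$.

Second, by \eqref{phi},
\[
\frac1{T_1}\sum_s\psi_{is}g_{is}'(\widehat\phi_s-\phi_s)=\frac1{T_1}\sum_sh_{is}g_{is}'\eta_s+O(\rho\epsilon).
\]
Replace $\eta_s$ by zero on the $\F_s$-measurable event that Lemma \ref{gram} fails at date $s$. The last sum is then a linear combination of the $u_{js}$ with $\F_s$-measurable coefficients of size $O(1/(NT_1))$. By Lemma \ref{conc}(i) it is $O(\sqrt{L/(NT_1)})=O(\rho^2)$.

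Finally, $T_1^{-1}\sum_sh_{is}u_{is}=O(\rho)$. So \eqref{iv} and Lemma \ref{gram} give $\chi_i=\zeta_i+O(\rho\epsilon)$ and $\zeta_i=O(\rho)$. For $t\le T-m$,
\[
\widehat\theta^{\,\rm iv}_{it,k}-\theta_{it,k}=\lambda_{ik}'(\widehat\phi_{tk}-\phi_{tk})+\widehat f_{tk}'\chi_{ik}=\lambda_{ik}'\eta_{tk}+f_{tk}'\zeta_{ik}+O(\rho\epsilon).
\]
This proves part (i). \qed

\section{Proofs of Corollaries \ref{c1} and \ref{c2}}

Put $\omega=N^{-1/2}$ in Corollary \ref{c1}. In both corollaries $\rho\epsilon=o(\omega)$ and $\omega\le\rho/\sqrt L$. Hence $\epsilon\sqrt L\to0$, and Theorems \ref{t1} and \ref{t2} apply. We set $\alpha=0$ on the $\F_t$-measurable event that Lemma \ref{gram} fails at date $t$. Then $|\alpha_j|\le C/N$.

\subsection{The leading terms}

In Corollary \ref{c1}, the estimation error is $\sum_j\alpha_ju_{jt}+o_P(\omega)$. Moreover $\sum_j\alpha_j^2=\ell'(\sum_ig_{it}g_{it}')^{-1}\ell\asymp1/N$ with probability tending to one. Given $\F_t$, the Berry--Esseen theorem shows that $\sum_j\alpha_ju_{jt}/(\sum_j\alpha_j^2\sigma_{jt}^2)^{1/2}$ is within $O(N^{-1/2})$ of $\mathcal N(0,1)$ in Kolmogorov distance.

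In Corollary \ref{c2}, the error is $\sum_j\alpha_ju_{jt}+\sum_{i,s}\beta_{is}u_{is}+o_P(\omega)$. Let $\beta^0_{is}=p'\Omega_i^{-1}h_{is}/(T_1|\G|)$, which is $\F_s$-measurable. The $\Omega_i$ are eventually bounded below, by Lemma \ref{gram} and \eqref{stable}. Since $\E\|T_1^{-1}\sum_sh_{is}u_{is}\|\le CT^{-1/2}$, condition \eqref{stable} gives
\[
\sum_{i,s}(\beta_{is}-\beta^0_{is})u_{is}=o_P(\omega),\qquad\max_{i,s}|\beta_{is}-\beta_{is}^0|=o_P\Big(\frac1{T|\G|}\Big).
\]
With $\beta^0$ in place of $\beta$, the leading term is a martingale, the cells being ordered by date and then by unit. Its coefficients are $O(\omega^2)$, and their squares sum to $O(\omega^2)$. Cells that appear in both sums contribute $O(1/(NT))=o(\omega^2)$ to the cross term of the variance. So the conditional variance divided by $v$ tends to one in probability. The sum of conditional fourth moments divided by $v^2$ is $O(\omega^2)\to0$. These are the conditions of the martingale central limit theorem \citep[Corollary 3.1]{HH}.

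\subsection{Variance estimation}

In the normalization of Appendix C, $\widetilde g_{jt}-g_{jt}$ is $O(\epsilon)$ in root mean square. The differences $\psi_{is}-h_{is}$, $\widehat h_{is}-h_{is}$, $\widehat f_{tk}-f_{tk}$ and $\widehat\lambda_{ik}-\lambda_{ik}$ are $O(\epsilon)$ uniformly. In Corollary \ref{c1}, the mean of $\widetilde\lambda_{ik}-\lambda_{ik}$ over $\G$ is also $O(\epsilon)$. Hence $\|\widehat\alpha-\alpha\|$ and $\|\widehat\beta-\beta\|$ are $O_P(\epsilon\omega)$ in Euclidean norm.

Theorem \ref{t1} gives $\|\widehat U-U\|_\infty=O_P(\rho)$, where $\widehat U=(\widehat u_{it})$. Lemma \ref{conc}(i) gives $\|U\|_\infty=O_P(\sqrt L)$. Therefore
\[
\Big|\widehat v_1^{1/2}-\Big(\sum_j\alpha_j^2u_{jt}^2\Big)^{1/2}\Big|=O_P\big(\omega(\epsilon\sqrt L+\rho)\big)=o_P(\omega).
\]
In Corollary \ref{c2} the same bound holds for $\widehat v_2$ and $\beta$. Replacing $\beta$ by $\beta^0$ costs a further $o_P(\omega)$. Finally, $\sum_j\alpha_j^2(u_{jt}^2-\sigma_{jt}^2)$ and $\sum_{i,s}(\beta_{is}^0)^2(u_{is}^2-\sigma_{is}^2)$ are martingales with variance $O(\omega^6)$, so they are $o_P(\omega^2)$. \qed

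\section{Proof of Theorem \ref{t3}}

\subsection{Part (i)}

Let $n=\min(N,T)$, $q=\max(N,T)$ and $\delta^2=(\log q)/(4n)$. Take $x_{it}\equiv1$. For $j\le q$, obtain $\Theta^{(j)}$ from the matrix of ones by adding $\delta$ to row $j$ if $N\ge T$, and to column $j$ otherwise. These models lie in $\mathcal P$. Any two have Kullback--Leibler divergence $n\delta^2=(\log q)/4$.

By Fano's inequality, every rule for choosing $j$ errs with average probability at least $1-\{(\log q)/4+\log2\}/\log q\ge1/2$. An estimator with maximal error below $\delta/2$ identifies $j$, and $\delta/2\ge\frac16\sqrt{L/n}$.

\subsection{Part (ii)}

Let $\tau^2=1/(T-1)$ and $\delta=\tau/10$. Take $x_{it}=f_t=1$ for $t<T$. Draw the loadings independently from $\mathcal N(1,\tau^2)$. Given the data before date $T$, the loadings are independent with $\lambda_i\sim\mathcal N(\mu_i,\tau^2/2)$. Here $\mu_i=(1+\bar y_i)/2$, and $\bar y_i$ is the mean of the past outcomes of unit $i$.

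We define two mixtures, in each of which the $x_{iT}\in\{0,1\}$ are drawn independently. Under $\Pp_0$, $f_T=1$ and $x_{iT}=1$ with probability $1/2$. Under $\Pp_1$, $f_T=1+\delta$ and $x_{iT}=1$ with probability
\[
\pi_i=\frac12-\frac{\sqrt\pi\,\delta\,\bar\mu_i}{2\tau(1+\delta)}\,\mathrm{sign}(\lambda_i-\mu_i),
\]
where $\bar\mu_i$ is $\mu_i$ clipped to $[0,2]$. Then $\pi_i\in[1/4,3/4]$. With probability at least $1-4Ne^{-1/(8\tau^2)}\to1$, all $\lambda_i\in[1/2,3/2]$ and all $\mu_i\in[0,2]$. For such loadings both models lie in $\mathcal P$; under $\Pp_1$ take $z_{iT}=x_{iT}/\pi_i$.

Condition on data before date $T$ for which all $\mu_i\in[0,2]$. Under both mixtures, the pairs $(x_{iT},y_{iT})$ are independent and $x_{iT}=1$ with probability $1/2$. Since $\E|\lambda_i-\mu_i|=\tau/\sqrt\pi$,
\[
\E_1(\lambda_i\mid x_{iT}=1)=\mu_i-\frac{\delta\mu_i}{1+\delta}=\frac{\mu_i}{1+\delta}.
\]
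So under both mixtures $W=\lambda_if_T-\mu_i$ has mean zero given $x_{iT}=1$. Also $|W|\le2|\lambda_i-\mu_i|+2\delta$. The conditional density of $\lambda_i-\mu_i$ is at most $3/2$ times that of $\mathcal N(0,\tau^2/2)$.

Let $W'$ be an independent copy of $W$. Given $x_{iT}=1$, the $\chi^2$ divergence of the law of $y_{iT}$ from $\mathcal N(\mu_i,1)$ is
\[
\E e^{WW'}-1\le\E\big[(WW')^2e^{|WW'|}\big]\le\big(\E W^2e^{W^2/2}\big)^2\le C\tau^4
\]
for large $T$. Given $x_{iT}=0$, the law of $y_{iT}$ is $\mathcal N(0,1)$ under both mixtures. Thus both conditional laws of the last cross-section are within $\chi^2$ divergence $(1+C\tau^4)^N-1\to0$ of one product measure. The earlier data have the same law under both. Hence the total variation distance between the laws of the data under $\Pp_0$ and $\Pp_1$ tends to zero.

Under $\Pp_0$, $\bar\theta_T=1+o_P(\delta)$. Under $\Pp_1$, $\bar\theta_T=1+\delta+o_P(\delta)$. For any estimator,
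\[
\Pp_0(\widehat\theta>1+\delta/2)+\Pp_1(\widehat\theta\le1+\delta/2)\ge1-o(1).
\]
So under one of the mixtures the error exceeds $\delta/3>1/(30\sqrt T)$ with probability at least $1/2-o(1)$. This proves the first claim.

Suppose $(\widehat\theta,\widehat s)$ had the stated properties. Then $\Pp_1(\widehat\theta>\bar\theta_T)\to1/2$, so $\Pp_1(\widehat\theta>1+2\delta/3)\ge1/2-o(1)$. The last inequality then also holds under $\Pp_0$, which gives $\Pp_0(\widehat\theta-\bar\theta_T>\delta/2)\ge1/2-o(1)$. But normality under $\Pp_0$ bounds this probability by $1-\Phi(1/(20M))+o(1)$, where $\Phi$ is the normal distribution function. This is a contradiction. \qed

\section{Proof of Proposition \ref{p2}}

(i) Drop the subscripts $(i,t)$. Let $\underline x=(1,y_{i,t-1})'$ and $\underline z=\E(\underline x\,\underline x'\mid\F_{t-1})^{-1}\underline x$. Let $\bar q$ and $s^2$ be the mean and variance of $q$ given $\F_t^-$, and put $w=(q-\bar q)/s^2$. Define
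\[
z=\big((1-w\bar q)\underline z',\ w\big)',
\]
which is bounded. Since $\E(w\mid\F_t^-)=0$ and $\E(wq\mid\F_t^-)=1$, we have $\E(zx'\mid\F_t^-)=\diag(\underline z\,\underline x',1)$. Therefore
\[
zx'-I=\{zx'-\E(zx'\mid\F_t^-)\}+\diag(\underline z\,\underline x'-I,\,0).
\]
The first term is bounded, centered and independent across $i$ given $\F_t^-$. The second is $\F_t^-$-measurable, and is bounded, centered and independent across $i$ given $\F_{t-1}$. Apply Hoeffding's lemma to each in turn.

(ii) Changing one innovation of unit $i$ changes its regressors $j$ periods later by at most $C\bar\gamma^{\,j}$. So it changes $T_1^{-1}\sum_sh_{is}h_{is}'$ by $O(1/T)$. Let $\Omega_i$ be the mean of this matrix. McDiarmid's inequality and a union bound show that the maximum in \eqref{stable} is $O_P(\sqrt{L/T})$. This is $o_P(\min\{1,\sqrt T\omega\})$, because $L/T\le\rho^2=o(\omega)$.

The units are independent, so $N^{-1}\sum_jg_{jt}g_{jt}'$ is within $o_P(1)$ of its mean $\Sigma$. With $\sigma^2$ the error variance, \eqref{stable} holds for
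\[
v=\frac{\sigma^2}N\ell'\Sigma^{-1}\ell+\frac{\sigma^2}{T_1|\G|^2}\sum_{i\in\G}p'\Omega_i^{-1}p\asymp\omega^2 .\qquad\qed
\]

\section{Technical lemmas}\label{tech}

\begin{lem}\label{conc}
Suppose Assumption \ref{A1} holds and $\rho\le c$.

(i) If the $c_{it}$ are $\F_t$-measurable and $\sum c_{it}^2\le v$ for a nonrandom $v$, then w.h.p. $|\sum c_{it}u_{it}|\le C\sqrt{vL}$. For a sum over units in $H^c$, it suffices that $c_{it}$ be $\F_t^H$-measurable.

(ii) If the $c_{it}$ are $\F_t$-measurable with $|c_{it}|\le K$, then on a given set of $n$ dates, w.h.p. $\|(c_{it}u_{it})\|\le C\sqrt{N+n+L}$.

(iii) Let $\varepsilon_1,\dots,\varepsilon_n$, with $n\le NT$, be martingale differences that are conditionally sub-Gaussian with variance proxy $\sigma^2\le C$. Let $G$ have $n$ predictable rows. Then w.h.p. the following holds: if $G$ has rank at most $dR$ and $\|G\|^2\le Cn$, then $\varepsilon'G(I+G'G)^{-1}G'\varepsilon\le CL$. If also $n\ge\min(N/3,m)$, then for all $b$
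\[
|\varepsilon'Gb|/n\le C\rho(\av{Gb}+\rho\|b\|).
\]
\end{lem}

\begin{proof}
(i) Successive conditioning gives $\E\exp(s\sum c_{it}u_{it})\le\exp(K^2s^2v/2)$. Apply Chernoff's bound.

(ii) For fixed unit vectors, the bilinear form of the matrix is sub-Gaussian with variance proxy $K^4$, as in (i). Take a union bound over $1/4$-nets of the two spheres, which have at most $9^N$ and $9^n$ points. The norm is at most twice the maximum over the nets.

(iii) Theorem 1 of \citet{APS} states that, with probability at least $1-\delta$,
\[
\varepsilon'G(I+G'G)^{-1}G'\varepsilon\le\sigma^2\{\log\det(I+G'G)+2\log(1/\delta)\}.
\]
Take $\delta=(NT)^{-3}$. Under the stated conditions, $\log\det(I+G'G)\le dR\log(1+Cn)\le CL$. Cauchy--Schwarz then gives $|\varepsilon'Gb|\le C\sqrt L(\|Gb\|+\|b\|)$. Divide by $n$ and use $L/n\le3\rho^2$.
\end{proof}

\begin{lem}\label{schur}
If $\Delta$ has rank at most $r$, then $\|Q\odot\Delta\|\le\sqrt r\,\|Q\|\,\|\Delta\|_\infty$.
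\end{lem}

\begin{proof}
For unit vectors $\xi$ and $v$, we have $\xi'(Q\odot\Delta)v=\tr\{Q'\diag(\xi)\Delta\,\diag(v)\}$. The matrix $\diag(\xi)\Delta\,\diag(v)$ has rank at most $r$ and Frobenius norm at most $\|\Delta\|_\infty$. So the sum of its singular values is at most $\sqrt r\|\Delta\|_\infty$.
\end{proof}

\begin{lem}\label{gram}
Suppose Assumptions \ref{A1}--\ref{A3} hold and $\rho\le c$. For each $t$, $H$ and $i$, w.h.p.
\[
\frac1{|H|}\sum_{j\in H}g_{jt}g_{jt}'\succeq cI,\qquad\frac1{T_1}\sum_{s\in S_1}h_{is}h_{is}'\succeq cI .
\]
\end{lem}

\begin{proof}
For $\beta=(\beta_k)_k$, let $p_j=(\lambda_{jk}'\beta_k)_k\in\mathbb R^d$, so that $g_{jt}'\beta=x_{jt}'p_j$. Then
\[
\frac1{|H|}\sum_j(p_j'z_{jt})(g_{jt}'\beta)=\frac1{|H|}\sum_j\|p_j\|^2+\frac1{|H|}\sum_jp_j'(z_{jt}x_{jt}'-I)p_j .
\]
The first term on the right is at least $\|\beta\|^2/K$. The second is a quadratic form in $\beta$. By Assumption \ref{A2}, w.h.p. each of its coefficients is $O(\sqrt{L/N})=O(\rho)$. So the right side is at least $\|\beta\|^2/(2K)$. By Cauchy--Schwarz, the left side is at most $K^2\|\beta\|\av{(g_{jt}'\beta)_{j\in H}}$. This gives the first bound.

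For the second, use $p_s=(f_{sk}'\beta_k)_k$ and average over $s\in S_1$. Applying Assumption \ref{A2} successively in $s$ shows that the coefficients are w.h.p. $O(\sqrt{L/T_1})=O(\rho)$.
\end{proof}

\begin{lem}\label{lridge}
For $b=(b_k)_k$, write $\X b=\sum_kx_k\odot P_kb_k$ and $\X^0b=\sum_kx_k\odot P_k^0b_k$. Let $y=\X^0v+u\in\mathbb R^n$, with $\|x_k\|_\infty\le K$ and $\|v\|\le C_0$. Suppose that for all $k$ and $b$:

(a) $\|P_k-P_k^0\|\le C_0\rho\sqrt n$;

(b) $\av{P_k^0b_k}\le C_0\av{\X^0b}$;

(c) $|u'\X b|/n\le C_0\rho(\av{\X b}+\rho\|b\|)$.

Then, with $C$ depending only on $(C_0,K,d)$, the solution of \eqref{ridge} satisfies
\[
\|\widehat v\|\le C,\qquad\av{P_k^0(\widehat v_k-v_k)}\le C\rho,\qquad\av{P_k\widehat v_k-P_k^0v_k}\le C\rho .
\]
\end{lem}

\begin{proof}
Let $b=\widehat v-v$ and $e^2=\av{\X b}^2+\rho^2\|b\|^2$. The first-order condition gives
\[
e^2=\frac1n(\X b)'\{u+(\X^0-\X)v\}-\rho^2v'b\le C\rho\,e,
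\]
by (a) and (c). So $\av{\X b}\le C\rho$ and $\|b\|\le C$. By (a), $\av{\X^0b}\le C\rho$, and (b) gives the second claim. The third follows from $P_k\widehat v_k-P_k^0v_k=(P_k-P_k^0)\widehat v_k+P_k^0b_k$.
\end{proof}

\begin{lem}\label{sv}
Let $M^0$ have rank $r$ and $r$th singular value $\sigma$, and let $P$ project on its row space. Suppose $\|M-M^0\|\le\delta\sigma$ with $\delta\le1/2$. Then the matrix $\widehat V$ of the leading $r$ right singular vectors of $M$ satisfies $\|(I-P)\widehat V\|\le2\delta$.
\end{lem}

\begin{proof}
Let $\widehat U$ and $\widehat\Sigma$ hold the matching left singular vectors and singular values. Then $(I-P)\widehat V=(I-P)(M-M^0)'\widehat U\widehat\Sigma^{-1}$, and $\|\widehat\Sigma^{-1}\|\le2/\sigma$ by Weyl's inequality.
\end{proof}

\end{document}
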